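\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
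\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\mot}{\mathsf{M}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\numberwithin{equation}{section}

\title{\bf A Functional Equation for Lifted Goss $L$-Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
No functional equation is known for the zeta and $L$-functions of Goss. We show that their Teichm\"uller lifts to Witt vectors have one.

Twisting by the inverse of Frobenius gives a canonical expansion at $T=\infty$ for a large ring of power series in $T$, which extends the expansion of rational functions. We prove that the lifted Goss zeta function at a positive integer $n$ lies in this ring, and that the leading term of its expansion is the lifted zeta function at $-n$, evaluated at $1/(qT)$. The same holds over any global function field for all algebraic Hecke characters of non-negative, non-zero type, and hence for Anderson modules with complex multiplication of any rank and dimension. The constant in the equation is a product of Gauss sums and of gamma factors which are $p$-adic limits of classical factorials.
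\end{abstract}

\section{Introduction}

\paragraph{Functional equations}
Let $\bF$ be a finite field with $q$ elements and characteristic $p$, let $k$ be an algebraic closure of $\bF(t)$, and let $A^+$ be the set of monic polynomials in $\bF[\theta]$. At an integer $n$, the Carlitz--Goss zeta function is the power series
\[ \zeta(n,T)=\sum_{a\in A^+}a(t)^{-n}\,T^{\deg a}\in k\ps{T}. \]
It is an entire function for $n>0$ and a polynomial for $n\le 0$. Whether the two cases are linked by a functional equation has been asked since the beginning of Goss' theory \cite{goss}. The recent survey \cite[Sect.~3]{pellarin26} records the question as open.

Several consequences of the classical functional equation do have analogues. Pellarin's identity \cite{pellarin12} and the formula of Angl\`es and Pellarin \cite{angles} for the values of the special function $\omega$ at roots of unity make Gauss--Thakur sums appear in $L$-values. Gazda and Maurischat \cite[Sect.~6]{gm} extended this to coefficient rings of elliptic curves. They stress how closely these formulas resemble classical ones, and they consider a functional equation unlikely.

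The equation one would expect involves the substitution $T\mapsto 1/(qT)$, which has no meaning in characteristic $p$. We therefore use the lift
\[ Z(n,T)=\sum_{D\ge0}\sfs_D(n)T^D,\qquad \sfs_D(n)=\sum_{a\in A^+,\ \deg a=D}[a(t)]^{-n}\in W_\infty(k), \]
where $W_\infty$ denotes Witt vectors and $[\,\cdot\,]$ the Teichm\"uller representative. It reduces to $\zeta(n,T)$ modulo $p$. This lift is due to Cornelissen, Kontogeorgis and van der Zalm, who asked whether it behaves better with respect to trivial zeros and functional equations \cite[Sect.~5]{ckz}. We show that it has a functional equation.

\paragraph{The Carlitz--Goss zeta function}
If a sequence $(a_D)_{D\in\bZ}$ satisfies a reversible linear recurrence, the rational function $\sum_{D\ge0}a_DT^D$ has the expansion $-\sum_{D<0}a_DT^D$ at $T=\infty$. A functional equation is thus a statement about coefficients of negative index.

The sequence $\sfs_D(n)$ has a different kind of regularity, which also allows one to run it backwards. Put $\ell_D=\prod_{i=1}^D(t-t^{q^i})$. For $n\ge1$ there is a Witt vector $H_n\in W_\infty(k[\theta])$, lifting a normalized Anderson--Thakur polynomial \cite{at}, such that
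\[ \sfs_D(n)=H_n\bigl(t^{q^D}\bigr)\,[\ell_D]^{-n}\qquad(D\ge0). \]
For $D<0$ the recursion for $\ell_D^{-1}$ gives $\prod_{i=D+1}^{0}(t-t^{q^i})$. Dropping the vanishing factor $i=0$, we set
\[ \sfs^*_{-1-j}(n)=H_n\bigl(t^{q^{-1-j}}\bigr)\prod_{i=1}^{j}\bigl[t-t^{q^{-i}}\bigr]^n\qquad(j\ge0). \]
Fix $\pi\in\overline{\mathbb{Q}}_p$ with $\pi^{p-1}=-p$. Our gamma factor is the $p$-adic limit
\[ \gamma(n)=\lim_{N\to\infty}\frac{\pi^{np^N}}{(np^N)!}\ \ne 0. \]
We write $G_q(n)$ for the Gauss sum of the character $b\mapsto[b]^{-n}$ of $\bF^\times$.

\begin{TheoremA}[Theorem \ref{thm:zeta}]
For $n\ge1$,
\[ \sum_{j\ge0}\sfs^*_{-1-j}(n)\,T^{-j}=Z\Bigl(-n,\frac1{qT}\Bigr)\cdot
\begin{cases}-\dfrac{\gamma(n)}{G_q(n)}&\text{if } (q-1)\nmid n,\\[3mm]
\dfrac{\gamma(n)}{q}\cdot\dfrac{1-T^{-1}}{1-(qT)^{-1}}&\text{if } (q-1)\mid n.\end{cases} \]
\end{TheoremA}

For instance, let $n=1$ and $q>2$. Modulo $p$, the theorem turns Carlitz's formula $\sfs_D(1)\equiv\ell_D^{-1}$ into
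\[ q^{-j}\sum_{a\in A^+,\ \deg a=j}[a(t)]\ \equiv\ \prod_{i=1}^j\bigl(t-t^{q^{-i}}\bigr). \]

\paragraph{Expansion at infinity}
For a general $L$-function we have no such formula for the individual coefficients, and we continue the series as a whole. Fix $m\geq 1$ and write $W$ for Witt vectors of length $m$. Let $S=k\otimes_{\bF}\bF(\theta^{1/q^\infty})$ and $z=t-\theta$. In Section \ref{sec:series} we define \textit{special series}. Their coefficients are built from successive Frobenius twists, in the way that $\ell_D$ is built from the twists of $\omega$. Let $\cR\subset W(k)\ps{T}$ be the $W(k)[T]$-algebra which they generate, and let $\cE$ be the $[z]$-adic completion of $W(S)\ls{T^{-1}}$.

\begin{TheoremB}[Theorems \ref{thm:dagger} and \ref{thm:euler}]
Running the coefficients of special series backwards, as in Definition \ref{def:dagger}, defines a homomorphism of $W(k)[T]$-algebras
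\[ \cR\longrightarrow\cE,\qquad f\longmapsto f^\dagger. \]
The ring $\cR$ contains the Euler product of every matrix over $W(S)$ which is invertible away from $z=0$.
\end{TheoremB}

So $f^\dagger$ depends only on the power series $f$, and its definition does not refer to $L$-functions or to duality. When $f$ is rational, $f^\dagger$ is its usual expansion at infinity.

\paragraph{Hecke characters}
Let $L/\bF(\theta)$ be a finite separable extension, and let $2g-2$ be the degree over $\bF$ of its canonical class. Let $\psi$ be a primitive algebraic Hecke character of $L$ with values in $k^\times$. It has a conductor $\ff$, local components $\psi_y$ for $y\mid\ff$, and a type $(n_\sigma)$ indexed by the $\bF$-embeddings $\sigma:L\to k$ with $\sigma(\theta)=t$ (see Definition \ref{def:hecke}). Its lifted $L$-function is
\[ \cL(\psi,T)=\prod_{y\nmid\ff}\bigl(1-[\psi(y)]T^{\deg y}\bigr)^{-1}\in W_\infty(k)\ps{T}. \]
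Our main result is the following.

\begin{TheoremC}[Theorem \ref{thm:main}]
Assume that $n_\sigma\ge0$ for all $\sigma$ and that $e=\sum n_\sigma>0$. There is $\beta\in k^\times$ such that, with
\[ \varepsilon(\psi)=[\beta]\,q^{g-1}\prod_{y\mid\ff}G(\psi_y)\prod_\sigma\gamma(n_\sigma), \]
the following holds for every $m$. The series $\cL(\psi^{-1},T)$ lies in $\cR$, its expansion $\cL(\psi^{-1},T)^\dagger$ is divisible by $[z]^e$, and
\[ \frac{\cL(\psi^{-1},T)^\dagger}{[t-\theta]^e}\bigg|_{\theta=t}=\varepsilon(\psi)\,T^{2g-2+\deg\ff}\,\cL\Bigl(\psi,\frac1{qT}\Bigr). \]
In particular, the right-hand side has coefficients in $W_\infty(k)$.
\end{TheoremC}

Here $G(\psi_y)$ is a classical Gauss sum. The theorem covers, at all non-zero integers, the Goss zeta functions of arbitrary coefficient rings and of their finite extensions, together with their Dirichlet twists. It also covers Anderson modules with complex multiplication (Remark \ref{rem:cm}).

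The proof follows the principle of \cite{angles} and \cite{gm}, that a single function of $t$ and $\theta$ interpolates objects attached to all primes. At a prime of large degree, $\psi$ reduces to a character of finite order. For the Carlitz module this is the Galois character of a Gauss--Thakur sum. We show that $f^\dagger$ interpolates the analytic continuations of $f$ at these primes. The functional equations of Weil for the reduced characters then glue to one identity.

The closest earlier work is that of Anderson \cite{anderson}. He interpolates \textit{products} over Riemann--Roch spaces by functions of two variables, and relates their leading coefficients along the diagonal at negative twists to a Fourier transform. Our way of regularizing is the same as his, but we apply it to \textit{sums}, which is why Witt vectors are needed. The comparison of Goss $L$-functions with classical ones modulo primes goes back to Goss and Sinnott \cite{gs}. Section \ref{sec:euler} adapts Dwork's trace formula \cite{dwork}, which Taguchi and Wan \cite{tw} first applied to Goss $L$-functions.

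Our result has two limitations. First, it is an identity of series in $T$ for algebraic characters. We do not obtain an equation at non-integral $p$-adic exponents, nor one between the unlifted functions. Second, for Anderson modules without complex multiplication we only prove Theorem B.

\medskip

Section \ref{sec:setting} fixes notation. The map $\dagger$ is constructed in Section \ref{sec:series}, and Euler products are treated in Section \ref{sec:euler}. Section \ref{sec:hecke} contains the proof of Theorem C, from which Theorem A is derived in Section \ref{sec:zeta}.

\section{Setting}\label{sec:setting}

We keep the notation of the introduction, and $\Fbar$ is the algebraic closure of $\bF$ in $k$. Unlabeled tensor products are over $\bF$.

The ring $S$ is a perfect domain. It is the union of the principal ideal domains $k\otimes\bF(\theta^{1/q^s})$. Let $\tau$ be the $k$-linear automorphism of $S$ with $\tau(\theta)=\theta^q$, and put $h^{(i)}=\tau^i(h)$ for $i\in\bZ$. We write $h(\xi)$ for the value of $h$ at $\theta=\xi\in k$ when it is defined, which is always the case if $\xi\notin\Fbar$. Thus $h^{(i)}(t)=h(t^{q^i})$. This notation extends to Witt vectors and to matrices.

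Recall that $W$ denotes Witt vectors of the fixed length $m$. If $R$ is a perfect domain, every element of $W(R)$ is uniquely of the form $\sum_{i<m}p^i[h_i]$. We call the $h_i$ its \textit{digits}. For $0\ne b\in R$, the element $[b]$ is not a zero divisor, and it divides a Witt vector if and only if $b$ divides all its digits.

\paragraph{Places}
By a \textit{place} of $k$ we mean a valuation $v$ with $v(t-\zeta)=1$ for some $\zeta\in\Fbar$. We attach to it:
\begin{itemize}[itemsep=0pt]
\item the element $\varpi=t-\zeta$;
\item the minimal polynomial $P\in\bF[\theta]$ of $\zeta$, whose degree $d$ is called the degree of $v$;
\item the completion $k_v$, and its valuation ring $\cO_v$ with residue field $\Fbar$.
\end{itemize}
A bar denotes reduction to $\Fbar$ or to $W(\Fbar)$. \textit{Almost all $v$} means all $v$ of sufficiently large degree. A non-zero element of $k$ is a unit at almost all $v$. So an element of $W(k)$ whose reduction vanishes at places of unbounded degree is zero.

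Let $S_v\subset S$ be the subring generated by $k\cap\cO_v$ and by the $q$-power roots of the elements of the local ring $\bF[\theta]_{(P)}$. It is stable under $\tau^{\pm1}$, and any given element of $S$ lies in $S_v$ for almost all $v$. Evaluation at $\theta=\zeta$ maps $S_v$ to $\cO_v$ and $z$ to $\varpi$.

\begin{Lemma}\label{lem:basic}
Let $h\in W(S)$.
\begin{enumerate}[label=$(\arabic*)$]
\item\label{it:twist} There is $s\geq 0$ such that $[z]^{q^{i-s}}$ divides $h^{(i)}-h^{(i)}(t)$ for all $i\ge s$. For almost all $v$, all these divisibilities hold in $W(S_v)$.
\item\label{it:dense} If $h(\zeta)\in[\varpi]^MW(\cO_v)$ for almost all $v$, then $h\in[z]^MW(S)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part \ref{it:twist}: The Witt components of $h$ are $k$-linear combinations of finitely many elements $r(\theta^{1/q^{s'}})$ with $r\in\bF(X)$. Once the denominator of $r$ is inverted in both variables, $r(X)-r(Y)$ is divisible by $X-Y$. Hence $h^{(i)}$ and $h^{(i)}(t)$ have the same image in $W(S/z^{q^{i-s'}})$. The same holds with $S_v$ in place of $S$, provided that the coefficients are integral and that $P$ divides none of the denominators. The digits of the difference are $p^j$-th roots of its Witt components with $j<m$, so $s=s'+m$ works.

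Part \ref{it:dense}: Write a non-zero digit of $h$ as $z^\alpha h_0$, with $\alpha\in\bZ[1/p]$, $h_0\in S$ and $h_0(t)\ne0$. For almost all $v$, the elements $h_0(\zeta)$ and $h_0(t)$ have the same reduction, which is non-zero. Hence $\alpha\ge M$.
\end{proof}

\section{Special series}\label{sec:series}

\subsection{Definition}

We call $\Psi\in\mathrm{Mat}_r(W(S))$ \textit{admissible} if it is invertible over $W(S)[1/[z]]$. Equivalently, its reduction modulo $p$ is invertible over $S[1/z]$. For $i\ge1$, the matrix $\Psi_i=\Psi^{(i)}(t)$ is then invertible over $W(k)$.

\begin{Definition}\label{def:dagger}
Let $\Psi$ be admissible, let $u\in W(S)^r$ be a row vector and $w\in W(k)^r$ a column vector. Put $u_D=u^{(D)}(t)$ and $w_D=\Psi_D^{-1}\cdots\Psi_1^{-1}w$. The \textit{special series} of $(\Psi,u,w)$ is
\[ f=\sum_{D\ge0}u_Dw_D\,T^D\in W(k)\ps{T}. \]
For $N\ge0$ we put
\begin{equation}\label{eq:fN}
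f_N=\sum_{D=0}^{N}u_Dw_D\,T^D-\sum_{D=-\infty}^{N}u^{(D)}\Psi^{(D+1)}\cdots\Psi^{(N)}w_N\,T^D\ \in W(S)\ls{T^{-1}},
\end{equation}
and we define
\[ f^\dagger=\lim_{N\to\infty}f_N\quad\text{in}\quad\cE=\varprojlim_M\bigl(W(S)/[z]^M\bigr)\ls{T^{-1}}. \]
\end{Definition}

In \eqref{eq:fN}, the tail $\sum_{D>N}$ of $f$ has been replaced by $-\sum_{D\le N}$, with $\theta$ kept as a variable. The limit exists by Lemma \ref{lem:basic}\ref{it:twist}. Indeed $w_N=\Psi_{N+1}w_{N+1}$, so every coefficient of $f_{N+1}-f_N$ contains a factor $u^{(N+1)}-u_{N+1}$ or $\Psi^{(N+1)}-\Psi_{N+1}$. For the moment, $f^\dagger$ may depend on $(\Psi,u,w)$.

\begin{Example}\label{ex:rational}
If $\Psi$ and $u$ have entries in $W(k)$, then $f$ is rational and $f^\dagger=-\sum_{D<0}u\Psi^{-D}w\,T^D$. Taking for $\Psi^{-1}$ a companion matrix, we see that $1/Q$ is a special series for every non-constant $Q\in W(k)[T]$ whose constant and leading coefficients are units.
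\end{Example}

\begin{Example}
For $\Psi=[z]^n$ and $w=1$, we have $w_D=[\ell_D]^{-n}$. Since $\omega^{(1)}=(t-\theta)\omega$, the element $\ell_D$ is the value of $\omega^{(D+1)}/\omega^{(1)}$ at $\theta=t$.
\end{Example}

\subsection{Relation to $v$-adic continuation}

Let $\cT_v\subset W(\cO_v)\ps{T}$ be the ring of series whose coefficients tend to zero $[\varpi]$-adically. Let $\cM_v$ be the ring of those $f\in W(k_v)\ps{T}$ for which $Qf\in\cT_v$ for some monic $Q\in W(\cO_v)[T]$. Put
\[ \cE_v=\varprojlim_M\bigl(W(\cO_v)/[\varpi]^M\bigr)\ls{T^{-1}}. \]
Modulo $[\varpi]^M$ the elements of $\cT_v$ are polynomials, so $\cT_v$ maps to $\cE_v$. Monic polynomials are units in $\cE_v$. We thus get a ring homomorphism
\[ \iota_v:\cM_v\longrightarrow\cE_v,\qquad f\longmapsto (Qf)\cdot Q^{-1}. \]
It expands a meromorphic function on the closed unit disc outside of its poles.

\begin{Proposition}\label{prop:local}
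Let $f$ be the special series of $(\Psi,u,w)$, let $M\ge1$, and let $N$ be large enough. For almost all $v$, we have $f\in\cM_v$ and
\[ \iota_v(f)\equiv f_N|_{\theta=\zeta}\pmod{[\varpi]^M}. \]
\end{Proposition}

\begin{proof}
Choose $\nu$ such that $[z]^\nu\Psi^{-1}$ has entries in $W(S)$. Choose $s$ as in Lemma \ref{lem:basic}\ref{it:twist} for all entries of $\Psi$ and $u$. The numbers
\[ \mu_D=\min_{i\ge D}\,\bigl(q^{i-s}-2\nu i\bigr)\qquad(D\ge s) \]
tend to infinity. Take $N\ge s$ with $\mu_N\ge M$. Let $v$ be a place of degree $d>N$, so large that $\Psi$, $[z]^\nu\Psi^{-1}$, $u$ and $w$ are defined over $W(S_v)$ and that Lemma \ref{lem:basic}\ref{it:twist} applies there. We say that a matrix has order at least $j\in\bZ$ if its entries lie in $[\varpi]^jW(\cO_v)$.

Put $\Psi'_i=\Psi^{(i)}(\zeta)$ and $u'_i=u^{(i)}(\zeta)$ for $i\in\bZ$. These are integral and periodic of period $d$. For $i\ge1$, the elements $t-\zeta^{q^i}$ and $t-t^{q^i}$ have valuation $1$ if $d\mid i$, and $0$ otherwise. So the inverses of $\Psi_i$ and $\Psi'_i$ have order at least $-\nu$, and they are integral for $1\le i\le N$. For $i\ge s$, the differences $\Psi'_i-\Psi_i$ and $u'_i-u_i$ have order at least $q^{i-s}$.

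Define $\Pi_D$ for $D\in\bZ$ by $\Pi_0=1$ and $\Pi_D=\Pi_{D-1}\Psi'_D$. Then $\Pi_D^{-1}$ is integral for all $D\le N$. For $D\geq 0$ put $b_D=\Pi_Dw_D$. For $D>N$, the difference
\[ b_D-b_{D-1}=\Pi_{D-1}(\Psi'_D-\Psi_D)w_D \]
has order at least $q^{D-s}-\nu D$. Hence $b_D$ converges to an integral vector $b$ with $b\equiv b_N$ modulo $[\varpi]^M$. Set
\[ a'_D=u'_D\Pi_D^{-1}b\qquad(D\in\bZ). \]
For $D\le N$ this is integral, and
\begin{equation}\label{eq:low}
a'_D\equiv u'_D\Psi'_{D+1}\cdots\Psi'_Nw_N\pmod{[\varpi]^M}.
\end{equation}
For $D>N$, the difference
\begin{equation}\label{eq:high}
u_Dw_D-a'_D=(u_D-u'_D)w_D+u'_D\Pi_D^{-1}(b_D-b)
\end{equation}
has order at least $\mu_D\ge M$. In particular $f-\sum_{D\ge0}a'_DT^D$ lies in $\cT_v$.

By periodicity $\Pi_{D+d}=\Pi_d\Pi_D$, so that $a'_{D-jd}=u'_D\Pi_D^{-1}\Pi_d^{\,j}\,b$. By Cayley--Hamilton, the monic polynomial $Q=\det(T^d-\Pi_d)$ therefore annihilates the two-sided series $\sum_{D\in\bZ}a'_DT^D$. It follows that
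\[ Q\sum_{D\ge0}a'_DT^D=-Q\sum_{D<0}a'_DT^D \]
is a polynomial over $W(\cO_v)$. Hence $f\in\cM_v$, and
\[ \iota_v(f)=\sum_{D\ge0}(u_Dw_D-a'_D)T^D-\sum_{D<0}a'_DT^D. \]
By \eqref{eq:low} and \eqref{eq:high}, this is congruent to the value of \eqref{eq:fN} at $\theta=\zeta$.
\end{proof}

\begin{Theorem}\label{thm:dagger}
The element $f^\dagger$ depends only on the power series $f$, and $f\mapsto f^\dagger$ extends uniquely to a homomorphism of $W(k)[T]$-algebras $\cR\to\cE$. It is compatible with decreasing $m$.

Moreover, any $f\in\cR$ lies in $\cM_v$ for almost all $v$. If $F\in W(S)\ls{T^{-1}}$ represents $f^\dagger$ modulo $[z]^M$, then for each $j$ and almost all $v$, the coefficient of $T^j$ in $F$, evaluated at $\zeta$, is congruent modulo $[\varpi]^M$ to the coefficient of $T^j$ in $\iota_v(f)$.
\end{Theorem}

\begin{proof}
Write $f=B(f_1,\dots,f_l)$, where $B$ is a polynomial over $W(k)[T]$ and each $f_i$ is a special series with a chosen presentation. Fix $M$. For large $N$, the series $F=B(f_{1,N},\dots,f_{l,N})$ represents $B(f_1^\dagger,\dots,f_l^\dagger)$ modulo $[z]^M$. As $\iota_v$ is a ring homomorphism, Proposition \ref{prop:local} gives $f\in\cM_v$ and $\iota_v(f)\equiv F|_{\theta=\zeta}$ modulo $[\varpi]^M$ for almost all $v$.

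If $f=0$, Lemma \ref{lem:basic}\ref{it:dense} shows that $F\equiv0$ modulo $[z]^M$. Since $M$ is arbitrary, $B(f_1^\dagger,\dots,f_l^\dagger)=0$. So the homomorphism is well defined. The congruence just obtained gives the last assertion, and compatibility in $m$ is clear from \eqref{eq:fN}.
\end{proof}

\section{Euler products}\label{sec:euler}

Let $\Psi$ be admissible. Let $\Sigma$ be a finite set of primes of $\bF[\theta]$ containing those at which $\Psi$ or $\Psi^{-1}$ has a pole. For a prime $P\notin\Sigma$ of degree $d$ with root $\zeta$, put
\[ \Pi_P=\bigl(\Psi\Psi^{(1)}\cdots\Psi^{(d-1)}\bigr)(\zeta)\in\mathrm{GL}_r(W(k)). \]
Its conjugacy class does not depend on $\zeta$. The \textit{Euler product} of $\Psi$ is
\[ \cL_\Sigma(\Psi,T)=\prod_{P\notin\Sigma}\det\bigl(1-T^{\deg P}\,\Pi_P^{-1}\bigr)^{-1}. \]

\begin{Theorem}\label{thm:euler}
The series $\cL_\Sigma(\Psi,T)$ lies in $\cR$.
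\end{Theorem}

\begin{proof}
Each Euler factor lies in $\cR$ by Example \ref{ex:rational}, so we are free to enlarge $\Sigma$.

\medskip\noindent 1. \textbf{Normalization.}
Consider the subrings $W(k)[x,1/\Delta]$ of $W(S)$, where $x=[\theta^{1/q^s}]$ and $\Delta\in W(\bF)[x]$ is monic. Their union maps onto $S$ and $p$ is nilpotent, so their union is $W(S)$. Choose one which contains the entries of $\Psi$. In this proof we regard its elements as functions of $x$. Then $\tau(x)=x^q$. With $c=[t^{1/q^s}]$ and $c_i=c^{q^i}$, we have $\Psi_i=\Psi|_{x=c_i}$.

After enlarging $\Delta$ and $\Sigma$, we may assume that $x$ divides $\Delta$, that $\Sigma$ is the set of primes where $\Delta$ vanishes modulo $p$, and that $\Psi$ is invertible over $W(k)[x,1/\Delta,1/(x-c)]$. We replace $\Psi$ by $\Delta^{-j}\Psi$, where $j$ is a large multiple of $(q-1)p^m$. This multiplies $\Pi_P$ by the $(-j)$-th power of an element whose reduction lies in $\bF^\times$, that is, by $1$. Now $\Phi=\Psi^{-1}$ has entries in $\Delta^mW(k)[x,1/(x-c)]$. So it vanishes at the Teichm\"uller points above $\Sigma$.

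Lift $\Phi$ to a matrix over $xW_\infty(k)[x,1/(x-c)]$, and put $F_N=\Phi^{(N-1)}\cdots\Phi^{(1)}\Phi$. Then $\cL_\Sigma(\Psi,T)$ is the reduction modulo $p^m$ of the Euler product of this lift over all closed points of $\mathbb{G}_m$, which is
\begin{equation}\label{eq:exp}
\exp\Bigl(\sum_{N\ge1}\frac{T^N}{N}\sum_{\eta^{q^N-1}=1}\tr F_N(\eta)\Bigr).
\end{equation}

\noindent 2. \textbf{A trace formula.}
Let $U$ be the operator $\sum a_jx^j\mapsto\sum a_{qj}x^j$. For $b\neq 0$ let $\rho_b=x/(x-b)$, and let $\partial^{[j]}$ be the $j$-th divided derivative with respect to $b$. Expanding at $x=0$, we find
\begin{equation}\label{eq:U}
\partial^{[j]}\rho_b=\frac{x}{(x-b)^{j+1}},\qquad U\bigl(\partial^{[j]}\rho_b\bigr)=\partial^{[j]}\bigl(\rho_{b^q}\bigr).
\end{equation}
Let $\nu\geq 1$ bound the orders of the poles of $\Phi$ at $c$ and at infinity. We define free $W_\infty(k)$-modules of column vectors of length $r$. The module $V_0$ consists of the vectors with entries in the span of $x,\dots,x^\nu$. For $i\ge1$, the module $V_i$ consists of those with entries in the span of $x/(x-c_i)^j$, $1\le j\le\nu$. Let $\pr_i$ be the projection of $\bigoplus_{j\geq 0} V_j$ to $V_i$.

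The $c_i$ and their differences are units, so partial fraction expansions have integral coefficients. By \eqref{eq:U}, the operator $\kappa=U\circ\Phi$ satisfies
\begin{equation}\label{eq:shape}
\kappa V_0\subset V_0+V_1,\qquad \kappa V_i\subset V_0+V_1+V_{i+1}\quad(i\ge1).
\end{equation}
Hence $\Tr\kappa^N=\sum_i\tr(\pr_i\kappa^N|_{V_i})$ is a finite sum. We claim that
\begin{equation}\label{eq:trace}
\sum_{\eta^{q^N-1}=1}\tr F_N(\eta)=(q^N-1)\Tr\kappa^N .
\end{equation}
We have $\kappa^N=U^N\circ F_N$, and both sides depend linearly on the diagonal entries of $F_N$. Over an algebraic closure of $W_\infty(k)[1/p]$, these entries are linear combinations of two kinds of functions: the $x^l$ with $1\le l\le\nu(q^N-1)$, and the $\partial^{[j]}\rho_b$ with $j<\nu$ and $b^{q^N}\in\{c_1,\dots,c_N\}$. Such a $b$ is neither a root of unity nor one of $c_1,c_2,\dots$. So we may take $r=1$ and replace $F_N$ by one of these functions.

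For $x^l$ only $V_0$ contributes to the trace. The trace is $1$ if $q^N-1$ divides $l$, and $0$ otherwise. This agrees with \eqref{eq:trace}.

For the second kind, let $\phi$ be one of our basis vectors and write
\[ \rho_b\,\phi=\phi(b)\rho_b+\phi_b,\qquad \phi_b=x\,\frac{\phi(x)-\phi(b)}{x-b}. \]
If $\phi=x^i$, then $\phi_b$ is a polynomial of degree $i$. If $\phi\in V_i$ with $i\ge1$, then $\phi_b$ lies in the span of $V_i$. In both cases $U^N\partial^{[j]}\phi_b$ has no component along $\phi$. So the trace is that of the finite rank operator $\phi\mapsto\partial^{[j]}\bigl(\phi(b)\rho_{b^{q^N}}\bigr)$. By the Leibniz rule, it equals
\[ \partial^{[j]}\bigl(\rho_{b^{q^N}}(b)\bigr)=\partial^{[j]}\frac1{1-b^{q^N-1}}. \]
Since $\sum_\eta\rho_b(\eta)=(q^N-1)/(1-b^{q^N-1})$, this proves \eqref{eq:trace}.

Thus \eqref{eq:exp} equals $\cD(T)/\cD(qT)$, where $\cD(T)=\exp(-\sum_N\Tr\kappa^N\,T^N/N)$. Modulo any given power of $T$, the series $\cD(T)$ is the determinant of the truncation of $1-T\kappa$ to $V_0\oplus\dots\oplus V_i$ for large $i$. By \eqref{eq:shape} the block belonging to $V_2\oplus\dots\oplus V_i$ is unipotent. Taking the Schur complement gives
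\begin{equation}\label{eq:det}
\cD(T)=\det\Bigl(1-\sum_{D\ge1}\kappa_DT^D\ \Big|\ V_0\oplus V_1\Bigr),
\end{equation}
where $\kappa_1=(\pr_0+\pr_1)\kappa$, and $\kappa_D=(\pr_0+\pr_1)\,\kappa\,\pr_D\,\kappa^{D-1}$ for $D\ge2$. The latter operators vanish on $V_0$.

\medskip\noindent 3. \textbf{The entries in \eqref{eq:det} lie in $\cR$.}
We now reduce modulo $p^m$. Choose $N\ge2$ so large that $p^m$ divides $\binom{q^{N-1}}{j}$ for $0<j<\nu$. By \eqref{eq:U}, the operator $U^{N-1}$ then kills $x/(x-c_1)^{j+1}$ for these $j$.

Let $\phi\in V_1$. The vector $\pr_N\kappa^{N-1}\phi$ is the image under $U^{N-1}$ of the polar part of $F_{N-1}\phi$ at $c_1$. So it has at most a simple pole. As the $\Psi_i$ are invertible, it equals $w_{N-1}\rho_{c_N}$ for some $w\in W(k)^r$, in the notation of Definition \ref{def:dagger}. For $D\ge N$ we have
\[ \Phi(x)\,w_{D-1}\rho_{c_D}=w_D\rho_{c_D}+R(x,c_D)\,w_D,\qquad\text{where}\quad R(x,x')=x\,\frac{\Phi(x)\Psi(x')-1}{x-x'}. \]
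The numerator of $R$ vanishes at $x=x'$. So $R$ has poles in $x$ only at $c$ and at infinity, and the coordinates of $UR$ in $V_0\oplus V_1$ lie in $W(k)[x',1/\Delta(x')]$. Applying $U$, we get by induction
\[ \pr_D\kappa^{D-1}\phi=w_{D-1}\rho_{c_D},\qquad \kappa_D\phi=(UR)|_{x'=c_D}\,w_D\qquad(D\ge N). \]
Hence each coordinate of $\kappa_D\phi$ has the form $u_Dw_D$, with $u\in W(S)^r$ independent of $D\geq N$. So each entry of the matrix in \eqref{eq:det} differs from a special series by a polynomial, and $\cD(T)\in\cR$.

Finally $\cD(qT)$ lies in $1+pW(k)[T]$, so it is a unit of $W(k)[T]$.
\end{proof}

\section{The functional equation}\label{sec:hecke}

Let $L/\bF(\theta)$ be finite and separable, and let $X$ be the associated smooth projective curve. It need not be geometrically connected. All degrees are taken over $\bF$, and $2g-2$ is the degree of the canonical class. The letter $\sigma$ runs over the $\bF$-embeddings $L\to k$ with $\sigma(\theta)=t$, and $\xi_\sigma\in X(k)$ is the corresponding point.

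\subsection{Hecke characters}

The following notion is that of Gross \cite{gross}.

\begin{Definition}\label{def:hecke}
Let $\ff$ be a reduced effective divisor on $X$. A \textit{Hecke character} of modulus $\ff$ and type $(n_\sigma)$ is a homomorphism $\psi$ from the group of divisors prime to $\ff$ to $k^\times$ such that
\[ \psi(\dv h)=\prod_\sigma\sigma(h)^{n_\sigma}\prod_{y\mid\ff}\psi_y(h(y)) \]
for all $h\in L^\times$ prime to $\ff$. Here $n_\sigma\in\bZ$, and $\psi_y:\bF_y^\times\to\Fbar^\times$ is a character of the residue field at $y$. We call $\psi$ \textit{primitive}, of \textit{conductor} $\ff$, if no $\psi_y$ is trivial.
\end{Definition}

As $k^\times$ has no $p$-torsion, nothing is lost by taking $\ff$ reduced. The points with trivial $\psi_y$ can always be removed from the modulus.

\begin{Lemma}\label{lem:motive}
If all $n_\sigma\ge0$, then $\cL(\psi^{-1},T)$ lies in $\cR$.
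\end{Lemma}

\begin{proof}
We first attach to $\psi$ a motive of rank one, using a shtuka function as in \cite{thakur}. By Example \ref{ex:rational} we may enlarge $\ff$, and so assume $\ff\ne0$. Let $\tau$ also denote the $k$-linear Frobenius endomorphism of $X_k$. Choose a divisor $E$ on $X_k$, supported above $\ff$, such that $\sum n_\sigma\xi_\sigma+E$ has degree zero on each component. The eigenvalues of $\tau^*$ on the Jacobian have absolute value $\sqrt q$, so $\tau^*-1$ is an isogeny. Hence there are a divisor $V$ and a function $\varphi$ on $X_k$ with
\[ \dv\varphi=\sum n_\sigma\xi_\sigma+E+\tau^*V-V. \]
Let $\mot=\cO(V)$, with $\tau_\mot(h)=\varphi h^{(1)}$. For a closed point $y\nmid\ff$ of $X$, the operator $\tau_\mot^{\deg y}$ acts on the fibre at $y$ by a scalar $\psi_\mot(y)\in k^\times$. If $y$ is disjoint from $V$, this scalar is the product of the values of $\varphi$ at the points above $y$.

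Let $h\in L^\times$ with $h\equiv1$ modulo $\ff$, and move $V$ in its class away from $\dv h$. Since $h$ is defined over $\bF$, we have $h(\tau^*V)=h(V)$. Weil reciprocity then gives
\begin{equation}\label{eq:weil}
\psi_\mot(\dv h)=\varphi(\dv h)=h(\dv\varphi)=\prod_\sigma\sigma(h)^{n_\sigma}.
\end{equation}
So $\psi/\psi_\mot$ is a character of the ray class group. It is therefore the product of a character $\lambda^{\deg}$ and of a character of finite order. We account for the first by multiplying $\varphi$ by $\lambda$. By class field theory, the second belongs to an isotypic component of $k\otimes L'$ for an abelian extension $L'/L$ of degree prime to $p$, and we tensor $\mot$ with this component. We may thus assume that $\psi_\mot=\psi$.

Next we lift $\mot$. The ring $S'=k\otimes L^{1/q^\infty}$ is perfect, and it is free of finite rank over $S$. So $W(S')$ is free over $W(S)$. Applying $[\,\cdot\,]$ to the transition functions of $\mot$ and to the local expressions of $\tau_\mot$ gives an invertible $W(S')$-module with a $\tau$-semilinear operator. Over $W(S)$ this module is projective with free reduction, hence free. Let $\Psi$ be the matrix of the operator. Modulo $p$ its determinant is a unit times $z^{\sum n_\sigma}$, so $\Psi$ is admissible.

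All these data are defined outside a finite set $\Sigma$ of primes of $\bF[\theta]$, which we take to contain the ramified primes and those below $\ff$. For $P\notin\Sigma$, the fibre at $\theta=\zeta$ is a sum of lines indexed by the points of $X(\Fbar)$ above $\zeta$. The matrix $\Pi_P$ permutes these lines, with one cycle for each $y\mid P$. The cycle of $y$ has length $\deg y/\deg P$ and multiplier $[\psi(y)]$. Therefore
\[ \det\bigl(1-T^{\deg P}\Pi_P^{-1}\bigr)=\prod_{y\mid P}\bigl(1-[\psi(y)]^{-1}T^{\deg y}\bigr), \]
and we conclude by Theorem \ref{thm:euler} and Example \ref{ex:rational}.
\end{proof}

\subsection{Gauss sums}

Let $\mathbf e$ be the additive character of $\bF_p$ with $\mathbf e(1)\equiv1+\pi$ modulo $\pi^2$. For a finite field $\bF'$ and a character $\chi:\bF'^\times\to\Fbar^\times$, put
\[ G(\chi)=\sum_{b\in\bF'^\times}[\chi(b)]^{-1}\,\mathbf e(\Tr_{\bF'/\bF_p}b). \]
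We write $G_{p^l}(n)$ when $\bF'=\bF_{p^l}\subset\Fbar$ and $\chi(b)=b^n$. We use two classical results.

The first is Weil's functional equation \cite[Chap.~VII]{weil}. Let $\chi$ be a primitive Hecke character of type zero and conductor $\fm\ne0$, with values in $\Fbar^\times$. Then $[\chi]$ is a ray class character of finite order, $\cL(\chi^{-1},T)$ is a polynomial, and for some $\alpha\in\Fbar^\times$,
\begin{equation}\label{eq:classical}
\cL(\chi^{-1},T)=[\alpha]\,q^{g-1}\prod_{y\mid\fm}G(\chi_y)\cdot T^{2g-2+\deg\fm}\,\cL\Bigl(\chi,\frac1{qT}\Bigr).
\end{equation}

The second is the Gross--Koblitz formula \cite{gk}; see \cite{robert} for a proof which includes $p=2$. Let $s_p(n)$ be the sum of the digits of $n$ in base $p$, let $\langle\cdot\rangle$ be the fractional part, and let $\Gamma_p$ be Morita's gamma function. For $0\le n<p^l-1$,
\[ -G_{p^l}(n)=\pi^{s_p(n)}\prod_{j\in\bZ/l\bZ}\Gamma_p\Bigl(\Bigl\langle\frac{p^jn}{p^l-1}\Bigr\rangle\Bigr). \]

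\begin{Lemma}\label{lem:gamma}
For $n\ge0$ the limit $\gamma(n)$ exists and lies in $\pi^{s_p(n)}\bZ_p^\times$. Moreover $-G_{p^l}(n)$ tends to $\gamma(n)$ as $l\to\infty$.
\end{Lemma}

\begin{proof}
The recursion for $\Gamma_p$ gives $\Gamma_p(-i)=(-p)^{\lfloor i/p\rfloor}\lfloor i/p\rfloor!/i!$ for $i\ge0$. Telescoping, and using Legendre's formula for the valuation of a factorial, we get
\[ \frac{\pi^{np^N}}{(np^N)!}=\pi^{s_p(n)}\prod_{j\le N}\Gamma_p\bigl(-\lfloor p^jn\rfloor\bigr). \]
The factors are units, they equal $1$ for $j\ll0$, and they tend to $1$ as $j\to\infty$. This proves the first assertion.

Let $n<p^h$ and $l>h$. In the Gross--Koblitz formula take the representatives $-h<j\le l-h$. The $j$-th argument of $\Gamma_p$ is a cyclic shift of the digits of $n$, divided by $p^l-1$. So it is congruent to $-\lfloor p^jn\rfloor$ modulo $p^{l-h}$. The second assertion follows, because $\Gamma_p:\bZ_p\to\bZ_p^\times$ is uniformly continuous.
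\end{proof}

\subsection{Proof of the functional equation}

\begin{Theorem}\label{thm:main}
Let $\psi$ be a primitive Hecke character of conductor $\ff$ and type $(n_\sigma)$, with all $n_\sigma\ge0$ and $e=\sum n_\sigma>0$. Put $\delta=2g-2+\deg\ff$. There is $\beta\in k^\times$ such that, with $\varepsilon(\psi)=[\beta]\,q^{g-1}\prod_{y\mid\ff}G(\psi_y)\prod_\sigma\gamma(n_\sigma)$, the series
\[ \varepsilon(\psi)\,T^{\delta}\,\cL\Bigl(\psi,\frac1{qT}\Bigr) \]
has coefficients in $W_\infty(k)$. For every $m$, the element $\cL(\psi^{-1},T)^\dagger$ of $\cE$ is divisible by $[z]^e$, and the value of the quotient at $\theta=t$ is the reduction of this series modulo $p^m$.
\end{Theorem}

\begin{proof}
Write $f=\cL(\psi^{-1},T)$. It lies in $\cR$ by Lemma \ref{lem:motive}.

\medskip\noindent 1. \textbf{Reduction of $\psi$ at a place.}
Choose finitely many closed points which generate the ray class group modulo $\ff$. Let $v$ have such a large degree that $q^d-1>e$, that $P$ is unramified in $L$ and prime to $\ff$ and to these points, and that $\psi$ takes unit values at these points.

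Then $v\circ\sigma$ is the normalized valuation of a closed point $y_\sigma$ above $P$. Any divisor $\fD$ prime to $\ff$ is the sum of a combination of the chosen points and of $\dv h$ for some $h\equiv1$ modulo $\ff$. Hence
\[ v(\psi(\fD))=\sum_\sigma n_\sigma\ord_{y_\sigma}(\fD). \]
Let $Y$ be the reduced divisor formed by the $y_\sigma$ with $n_\sigma>0$. Then $\psi(y)$ is a unit for $y\nmid\ff+Y$, it has positive valuation for $y\mid Y$, and $\prod_{y\mid Y}\psi(y)$ has valuation $e$.

The reduction $\chi=\overline\psi$ is a Hecke character of type zero and modulus $\ff+Y$. Its component at $y\mid\ff$ is $\psi_y$. Its component at $y\mid Y$ is $\prod_{y_\sigma=y}\overline\sigma^{\,n_\sigma}$. The embeddings $\overline\sigma:\bF_y\to\Fbar$ occurring here are distinct, as $P$ is unramified, and they differ by powers of the $q^d$-Frobenius. So this component is a fixed embedding raised to an exponent whose digits in base $q^d$ are the $n_\sigma$. Since $e<q^d-1$, it is not trivial. Thus $\chi$ is primitive.

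\medskip\noindent 2. \textbf{The expansion at $v$.}
Let $f^Y\in W(\cO_v)\ps{T}$ be the product $f$ without its factors at $Y$. Its reduction is the polynomial $\cL(\chi^{-1},T)$, and
\[ f\cdot\prod_{y\mid Y}\bigl(T^{\deg y}-[\psi(y)]\bigr)=f^Y\cdot\prod_{y\mid Y}\bigl(-[\psi(y)]\bigr). \]
For almost all $v$, Theorem \ref{thm:dagger} provides a monic $Q$ with $Qf\in\cT_v$. The coefficients of $Qf^Y$ are integral, and they tend to zero by the last equation. So $Qf^Y\in\cT_v$. Its reduction is $\overline Q\cdot\cL(\chi^{-1},T)$. Hence $\iota_v(f^Y)$ reduces to $\cL(\chi^{-1},T)$ in $W(\Fbar)\ls{T^{-1}}$.

It follows that $\iota_v(f)$ is divisible by $[\varpi]^e$. The quotient reduces to a Teichm\"uller unit times $\prod_{y\mid Y}(-T^{-\deg y})\cdot\cL(\chi^{-1},T)$. By \eqref{eq:classical}, we obtain
\begin{equation}\label{eq:atv}
\overline{[\varpi]^{-e}\iota_v(f)}\equiv\varepsilon_v\,T^{\delta}\,\cL\Bigl(\chi,\frac1{qT}\Bigr)\pmod{p^m},
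\end{equation}
where the right-hand side has coefficients in $W_\infty(\Fbar)$, and
\begin{equation}\label{eq:epsv}
\varepsilon_v=[\beta_v]\,q^{g-1}\prod_{y\mid\ff}G(\psi_y)\prod_{y\mid Y}\bigl(-G(\chi_y)\bigr)
\end{equation}
for some $\beta_v\in\Fbar^\times$. Note that $\deg Y$ has cancelled from the exponent of $T$.

\medskip\noindent 3. \textbf{Interpolation.}
Apply Theorem \ref{thm:dagger} with $M=e+1$. By step 2 and Lemma \ref{lem:basic}\ref{it:dense}, $f^\dagger$ is divisible by $[z]^e$. Write
\[ \bigl([z]^{-e}f^\dagger\bigr)\big|_{\theta=t}=\sum_j\cF_j\,T^{\delta-j}. \]
These coefficients are compatible as $m$ varies, so we regard $\cF_j$ as an element of $W_\infty(k)$.

The values of an element of $W(S_v)$ at $\theta=\zeta$ and at $\theta=t$ have the same reduction. Hence, for fixed $j$ and $m$ and almost all $v$, the image of $\cF_j$ in $W(\Fbar)$ is the coefficient of $T^{\delta-j}$ in \eqref{eq:atv}. In particular $\cF_j=0$ for $j<0$, and $\cF_0$ reduces to $\varepsilon_v$.

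Write $\cL(\psi,T)=\sum_jb_jT^j$. If $d>j$, no effective divisor of degree $j$ meets $Y$, so $\overline{b_j}$ is the coefficient of $T^j$ in $\cL(\chi,T)$. Therefore the image of $q^j\cF_j-\cF_0b_j$ in $W(\Fbar)$ vanishes for almost all $v$. As $m$ is arbitrary, $q^j\cF_j=\cF_0b_j$. This says that
\[ \sum_j\cF_jT^{\delta-j}=\cF_0\,T^\delta\,\cL\Bigl(\psi,\frac1{qT}\Bigr). \]

\noindent 4. \textbf{The constant.}
Let $v$ run over places of unbounded degree for which $P$ splits completely in $L$. Then the $y_\sigma$ are distinct, and the last product in \eqref{eq:epsv} is $\prod_{n_\sigma>0}(-G_{q^d}(n_\sigma))$. By Lemma \ref{lem:gamma} and $\gamma(0)=1$, the elements $\varepsilon_v/[\beta_v]$ of $W_\infty(\Fbar)$ converge to
\[ \varepsilon^\circ=q^{g-1}\prod_{y\mid\ff}G(\psi_y)\prod_\sigma\gamma(n_\sigma)\ne0 . \]
Write $\varepsilon^\circ=p^h\varepsilon^1$ with $\varepsilon^1\in W_\infty(\Fbar)^\times$. For $v$ of large degree in our sequence, any given digit of $\cF_0/\varepsilon^1$ reduces to the corresponding digit of $p^h[\beta_v]$. So the digit of index $h$ is some $\beta\ne0$, and all other digits vanish. Thus $\cF_0=[\beta]\varepsilon^\circ$.
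\end{proof}

\begin{Remark}\label{rem:cm}
Let $A$ be any coefficient ring, with fraction field $K$, and let $L/K$ be finite. Choose a non-constant element of $A$. Its image in $L$ is a $p^i$-th power of a separating element $\theta$. Embed $K$ in $k$ so that the same element becomes $t^{p^i}$. Then Goss' characters $I\mapsto N_{L/K}(I)^n$ (see \cite[Chap.~8]{goss}) and their twists by characters of finite order are Hecke characters in our sense. Theorem \ref{thm:main} applies to them for all $n\ge1$.

Now let an abelian Anderson $A$-module over $L$ have complex multiplication over $L$ by a field $K'$, so that its motive has rank one over $K'\otimes L$. Each $K$-embedding $K'\to k$ gives a motive of rank one over $k\otimes L$. By the computation \eqref{eq:weil}, this defines a Hecke character of non-negative, non-zero type. At the good places, the eigenvalues of Frobenius are the values of these characters, repeated according to the inseparable degree of $K'/K$. Since $\dagger$ is multiplicative, the product of their functional equations is a functional equation for the Anderson module. The exponent of $[z]$ in it is the dimension of the module.
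\end{Remark}

\section{The Carlitz--Goss zeta function}\label{sec:zeta}

We first construct $H_n$. The $i$-th Witt component of $\sum_j[\alpha_j]^n$ is a symmetric polynomial in the $\alpha_j$, with integer coefficients and homogeneous of degree $np^i$. It is therefore a universal polynomial in the coefficients of degree at most $np^i$ of $\prod_j(1-\alpha_jX)$. These polynomials define $p_n(E)\in W_\infty(R)$ for any ring $R$ and any $E\in1+XR\ps{X}$.

Let $D_i=\prod_{j=0}^{i-1}(t^{q^i}-t^{q^j})$, and put
\[ E(X)=1-\sum_{i\ge0}\frac{\prod_{j=1}^i(t^{q^i}-\theta^{q^j})}{D_i}X^{q^i},\qquad H_n=p_n(E)\in W_\infty(k[\theta]). \]
The series $E$ is the one used by Anderson and Thakur \cite{at}. Carlitz's formula (see \cite[Sect.~3.1]{goss}) reads
\[ \prod_{a\in A^+,\ \deg a=D}\Bigl(1-\frac X{a(t)}\Bigr)=1-\sum_{i=0}^D\frac{X^{q^i}}{D_i\,\ell_{D-i}^{\,q^i}}. \]
Replacing $X$ by $\ell_DX$ turns the right-hand side into $E|_{\theta=t^{q^D}}$. Hence
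\begin{equation}\label{eq:AT}
\sfs_D(n)=H_n\bigl(t^{q^D}\bigr)[\ell_D]^{-n}\qquad(D\ge0).
\end{equation}
These infinitely many values determine $H_n$.

\begin{Theorem}\label{thm:zeta}
For $n\ge1$, we have
\[ \sum_{j\ge0}\sfs^*_{-1-j}(n)\,T^{-j}=\varepsilon_n\,C_n(T)\,Z\Bigl(-n,\frac1{qT}\Bigr). \]
If $(q-1)\nmid n$, then $C_n=1$ and $\varepsilon_n=-\gamma(n)/G_q(n)$. If $(q-1)\mid n$, then $C_n=(1-T^{-1})/(1-(qT)^{-1})$ and $\varepsilon_n=\gamma(n)/q$.
\end{Theorem}

\begin{proof}
By \eqref{eq:AT}, $Z(n,T)$ is the special series of $([z]^n,H_n,1)$. The coefficient of $T^{-1-j}$ in \eqref{eq:fN} is
\[ -H_n^{(-1-j)}\,[\ell_N]^{-n}\prod_{i=-j}^N\bigl[t-\theta^{q^i}\bigr]^n. \]
Dividing by $[z]^n$ and setting $\theta=t$ gives $-\sfs^*_{-1-j}(n)$.

Let $\psi$ be the primitive Hecke character of $\bF(\theta)$ of type $n$ with $\psi(P)=P(t)^n$ for monic primes $P$. If $(q-1)\nmid n$, its conductor is the point at infinity, $\delta=-1$, and $\cL(\psi^{\mp1},T)=Z(\pm n,T)$. If $(q-1)\mid n$, its conductor is zero, $\psi(\infty)=1$, $\delta=-2$, and $\cL(\psi^{\mp1},T)=Z(\pm n,T)/(1-T)$. In both cases Theorem \ref{thm:main} gives the stated identity for some constant $\varepsilon_n$.

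Comparing constant terms, we find
\[ \varepsilon_n=H_n(t^{1/q})=p_n\Bigl(1-\sum_{i\ge0}X^{q^i}\Bigr). \]
The roots of $1-\sum_{i<d}X^{q^i}$ are the elements of $\bF_{q^d}$ of trace $1$ over $\bF$. Hence $\varepsilon_n$ is the limit, as $d\to\infty$, of
\[ \varepsilon_{n,d}=\sum_{b\in\bF_{q^d},\ \Tr_{\bF_{q^d}/\bF}b=1}[b]^{-n}. \]
Now sort the terms of $G_{q^d}(n)$ by their trace to $\bF$, for $q^d-1>n$. If $(q-1)\nmid n$, the terms of trace zero cancel, and $G_{q^d}(n)=G_q(n)\,\varepsilon_{n,d}$. If $(q-1)\mid n$, the terms of non-zero trace contribute $-\varepsilon_{n,d}$. Those of trace zero contribute $-(q-1)\varepsilon_{n,d}$, because $\sum_{b\neq 0}[b]^{-n}=0$. So $G_{q^d}(n)=-q\,\varepsilon_{n,d}$ in this case. Lemma \ref{lem:gamma} now gives the value of $\varepsilon_n$.
\end{proof}

\end{document}
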